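# Regularity of density patches from the relabelling symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Liao and Liu that three-dimensional density patches keep their $W^{k+2,p}$ regularity for all time, when the density jump and the initial velocity are small. In Lagrangian variables the solution is a smooth function of the data, and this function commutes with the relabellings of particles that preserve the density. Conormal regularity of every order then follows from the chain rule, with no differentiated equations and no commutator estimates. Global existence and uniqueness are proved along the way from textbook estimates for the heat equation.

## 1. Introduction

Consider the inhomogeneous Navier–Stokes equations in $\mathbb R^3$:

$$
\rho_t+\operatorname{div}(\rho v)=0,\qquad \rho(v_t+v\cdot\nabla v)-\Delta v+\nabla\pi=0,\qquad \operatorname{div}v=0,\qquad (\rho,v)|_{t=0}=(\rho_0,v_0).\tag{1}
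$$

Lions [Li] asked whether a patch of density keeps the regularity of its boundary.

A bounded domain is *of class $W^{n,p}(\mathbb R^3)$* if near each boundary point it equals $\{g<0\}$, where $g\in W^{n,p}(\mathbb R^3)$ and $\nabla g\neq0$. For a divergence-free field $X$ we write $Xf=X\cdot\nabla f=\operatorname{div}(fX)$. This operator acts componentwise, so $X\,\mathrm{id}=X$. For a word $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of length $|\alpha|=\ell$, put $X^\alpha=X_{\alpha_1}\cdots X_{\alpha_\ell}$.

For given exponents $p,q$, a *solution* of (1) has $\rho\in L^\infty$, $v\in L^q_tW^{2,p}_x$ and $v_t,\nabla\pi\in L^q_tL^p_x$ on bounded time intervals.

**Theorem 1.** *Let $3<p<\infty$, $1<p_1<3$, $0<\varepsilon<1$, $1<q<\frac2{1+\varepsilon}$ and $1\le r\le\frac{2p}{p-3}$. There is $c_0=c_0(p,p_1,q)>0$ with the following property.*

*Let $k\ge1$ and let $\Omega_0$ be a bounded domain of class $W^{k+2,p}(\mathbb R^3)$. Let $X_1,\dots,X_N\in W^{k+1,p}(\mathbb R^3)$ be divergence-free fields that are tangent to $\partial\Omega_0$ and span each of its tangent planes. Let $\rho_0=(1-\eta)\mathbf 1_{\Omega_0}+\mathbf 1_{\Omega_0^c}$, let $\operatorname{div}v_0=0$, and assume*

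$$
X^\alpha v_0\in W^{1-\varepsilon,p}\quad(0\le|\alpha|\le k),\qquad |\eta|+\|v_0\|_{\dot B^{-1+3/p_1}_{p_1,r}}\le c_0 .
$$

*Then (1) has a unique global solution. If $\psi$ is the flow of $v$ and $\Omega(t)=\psi(t,\Omega_0)$, then*

$$
\rho(t)=(1-\eta)\mathbf 1_{\Omega(t)}+\mathbf 1_{\Omega(t)^c},
$$

*and $\Omega(t)$ is a bounded domain of class $W^{k+2,p}(\mathbb R^3)$ for every $t\ge0$. It is simply connected if $\Omega_0$ is.*

This contains the main theorem of Liao and Liu [LL, Theorem 1.2]. They assume $v_0\in W^{1,p}\cap L^3$ and $X^\alpha v_0\in W^{1-|\alpha|\varepsilon/k,p}$. They use five "admissible" tangent fields, which in particular span the tangent planes. Their conditions on $r$ include $r<\frac{4p}{2p-3}$, and $\frac{4p}{2p-3}<\frac{2p}{p-3}$.

Our domain class is the one described by defining functions in the first footnote of [LL], written there in dimension two. It corresponds to surface charts of class $W^{k+2-1/p,p}$. The geometric step of [LL] writes the charts in $W^{k+2,p}$ of two variables, without this trace loss. Appendix B shows that the theorem would be false under that reading.

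### Previous work

Liao and Zhang proved persistence of $W^{k+2,p}$ regularity in the plane, for small jumps [LZ1] and then for arbitrary positive densities [LZ2]. They used Chemin's method of striated regularity [Ch]. Low orders of regularity are known under other, often weaker, hypotheses:

- $C^{1,\gamma}$ in [DZ] and, with vacuum, in [DM3];
- up to $C^{2,\gamma}$ in the plane in [GG];
- Lipschitz patches with critical velocity in the plane in [SV].

For arbitrary $k$ in three dimensions, the only proof I know is that of [LL]. It starts from the global weak solutions of Huang, Paicu and Zhang [HPZ] and improves their regularity. It then derives equations for the conormal derivatives of the velocity, the pressure and the transported fields, and closes a hierarchy of commutator estimates by induction. It refers to [LZ1, §6] for the main estimates at orders $\ge2$, and to [DM1, HPZ] for uniqueness.

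### What is new

The proof below replaces that hierarchy by one identity for the Lagrangian solution map $U$:

$$
U(z\circ\theta)=U(z)\circ\theta\qquad\text{whenever }\rho_0\circ\theta=\rho_0 .
$$

The contraction argument that gives existence and uniqueness also shows that $U$ is smooth. Differentiating the identity along the flows of the $X_i$ then gives all orders of conormal regularity at once. No estimate for the fluid equations involves $k$, the $X_i$ or $\Omega_0$. We use no earlier result on the solvability or regularity of (1).

The ingredients have known sources. Conjugated operators, and the deduction of regularity from right invariance, come from Ebin and Marsden [EM]. Angenent's parameter trick [An] is a parabolic relative. Lagrangian fixed points for (1) are due to Danchin and Mucha [DM1, DM2]. Section 4 adapts the estimate of Fabes, Jones and Rivière [FJR], and a smallness condition on the initial momentum also appears in [HSWZZ]. The observation made here is that invariance under only the density-preserving relabellings yields exactly the conormal regularity that a patch needs.

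Sections 2–6 contain the whole proof. The two appendices are complements and are not used in it.

## 2. Setting and standard tools

Fix $p\in(3,\infty)$ and $q\in(1,2)$, and define $\sigma>2$ by $\frac2\sigma+\frac3p=1$. In Sections 2–5, constants $C$ depend only on $p$ and $q$. Put

$$
W=W^{2,p}(\mathbb R^3),\qquad B=(L^p,W)_{1-1/q,\,q}=B^{2-2/q}_{p,q},
$$

$$
F_T=L^q(0,T;L^p),\qquad K_T=L^\sigma(0,T;L^p),\qquad E_T=W^{1,q}(0,T;L^p)\cap L^q(0,T;W).
$$

The projections $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P=I-\mathbb Q$ are bounded on $L^s$ for $1<s<\infty$.

We deduce Theorem 1 from the following statement, in which no patch appears.

**Theorem 2.** *There is $c=c(p,q)>0$ such that the following holds. Let $v_0\in B$ be divergence-free, and assume*

$$
\|1-\rho_0\|_{L^\infty}+\|e^{t\Delta}(\rho_0v_0)\|_{K_\infty}\le c.\tag{2}
$$

*(a) System (1) has a unique global solution.*

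*(b) Let $X_1,\dots,X_N\in W$ be divergence-free fields whose flows preserve $\rho_0$. Assume*

$$
X^\alpha\mathrm{id}\in W,\qquad X^\alpha v_0\in B\qquad(1\le|\alpha|\le k).\tag{3}
$$

*Let $\psi$ be the flow of $v$ and let $u=v\circ\psi$. Then $X^\alpha u\in E_T$ and $X^\alpha\psi\in C([0,T];W)$ for $1\le|\alpha|\le k$ and all $T<\infty$.*

### The heat equation

We use maximal regularity and the trace theorem in their usual forms [LR, Ch. 7], [PS, Ch. 3]:

- The map $f\mapsto D^2\int_0^te^{(t-t')\Delta}f(t')\,dt'$ is bounded on $L^s(\mathbb R_+;L^p)$ for $1<s<\infty$.
- $\|D^2e^{t\Delta}u_0\|_{F_\infty}\le C\|u_0\|_B$.
- For $T<\infty$, $E_T\subset C([0,T];B)$, and $u\mapsto(u(0),u_t-\Delta u)$ is an isomorphism from $E_T$ onto $B\times F_T$.

We give $E_T$ the norm

$$
\|u\|_{E_T}=\|u(0)\|_B+\|u_t-\Delta u\|_{F_T}.
$$

Extending $u_t-\Delta u$ by zero beyond $T$ shows that

$$
\|u_t\|_{F_T}\le C\|u\|_{E_T},\qquad \|u\|_{L^q(0,T;W)}+\|u\|_{C([0,T];B)}\le C_T\|u\|_{E_T},\tag{4}
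$$

with $C_T$ nondecreasing in $T$. We also need two bilinear bounds, uniform in $T$:

$$
\|w\cdot\nabla u\|_{F_T}\le C\|w\|_{K_T}\|u\|_{E_T},\tag{5}
$$

$$
\Big\|\int_0^te^{(t-t')\Delta}\,\mathbb P\operatorname{div}(w\otimes v)\,dt'\Big\|_{K_T}\le C\|w\|_{K_T}\|v\|_{K_T}.\tag{6}
$$

To prove them, note that $De^{t\Delta}$ has norm at most $Ct^{-1+1/\sigma}$, both from $L^{p/2}$ to $L^p$ and from $L^p$ to $L^\infty$. By the Hardy–Littlewood–Sobolev inequality, convolution with $|t|^{-1+1/\sigma}$ maps $L^{\sigma/2}$ to $L^\sigma$. This gives (6).

The same convolution maps $L^q$ to $L^{\tilde q}$, where $1/\tilde q=1/q-1/\sigma$. Extend $u$ by $e^{|t|\Delta}u(0)$ for $t<0$. Then $f=u_t-\Delta u$ has norm at most $C\|u\|_{E_T}$ in $L^q(-\infty,T;L^p)$, and $Du(t)=\int_{-\infty}^tDe^{(t-t')\Delta}f(t')\,dt'$. Hence $\|Du\|_{L^{\tilde q}(0,T;L^\infty)}\le C\|u\|_{E_T}$, and Hölder's inequality gives (5).

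### Changes of variable

Since $p>3$, $W$ embeds in $C^1_b$, and $W^{j,p}$ is an algebra for $j\ge1$. Let $\mathcal D$ be the group of $C^1$ diffeomorphisms $\phi$ of $\mathbb R^3$ with $\phi-\mathrm{id}\in W$. The following standard facts come from the chain rule, mollification and Gronwall's lemma; compare [BB] and [DM2, §3].

- For $\phi\in\mathcal D$, the map $f\mapsto f\circ\phi$ is bounded on $L^p$ and $W$, and hence on $B$ and $E_T$. The bounds are uniform when $\|\phi-\mathrm{id}\|_W$ and $\|(D\phi)^{-1}\|_\infty$ are bounded.
- The flow $\psi$ of a field $v\in L^1(0,T;W)$ is a continuous path in $\mathcal D$. If $\operatorname{div}v=0$, it preserves volume, and $\rho_0\circ\psi^{-1}$ is the only bounded solution of the continuity equation.
- Let $\psi$ be a continuous path in $\mathcal D$ with $\psi_t=u=v\circ\psi$. Then $u\in E_T$ if and only if $v\in E_T$, and in that case $u_t=(v_t+v\cdot\nabla v)\circ\psi$. The product here is controlled by (5).
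- A local $C^1$ diffeomorphism of class $W^{n,p}$, $n\ge2$, has a local inverse of class $W^{n,p}$. Composition with it preserves $W^{j,p}_{\rm loc}$ for $j\le n$.

## 3. The solution map is smooth

Put $a=1-\rho$, $a_0=1-\rho_0$ and $\dot v=v_t+v\cdot\nabla v$. Applying $\mathbb P$ to the momentum equation gives

$$
v_t-\Delta v=\mathbb P(av_t-\rho\,v\cdot\nabla v),\qquad\text{or equivalently}\qquad \dot v-\Delta v=\mathbb P(a\dot v)+\mathbb Q(v\cdot\nabla v).\tag{7}
$$

Conversely, suppose that $v\in E_T$ solves (7) and $\operatorname{div}v_0=0$. Then $\mathbb Qv$ solves the heat equation with zero data. So $\operatorname{div}v=0$, and the momentum equation holds with $\nabla\pi=-\mathbb Q(\rho\dot v)$. We may therefore drop both the pressure and the divergence constraint.

For an operator $L$ and $\psi\in\mathcal D$, define $L_\psi f=\big(L(f\circ\psi^{-1})\big)\circ\psi$. By definition,

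$$
L_{\psi\circ\theta}(f\circ\theta)=(L_\psi f)\circ\theta\qquad(\theta\in\mathcal D).\tag{8}
$$

Given data $z=(\phi,u_0)\in\mathcal D\times B$, consider the problem

$$
u_t=\Delta_\psi u+\mathbb P_\psi(a_0u_t)+\mathbb Q_\psi(u\cdot\nabla_\psi u),\qquad \psi(t)=\phi+\int_0^tu,\qquad u(0)=u_0.\tag{9}
$$

For $z=(\mathrm{id},v_0)$ with $\operatorname{div}v_0=0$, this is equivalent to (1), through $v=u\circ\psi^{-1}$ and $\rho=\rho_0\circ\psi^{-1}$. We allow $\phi\ne\mathrm{id}$ so that relabellings act on the data.

**Lemma 3.** *On a ball $\|\psi-\mathrm{id}\|_W<\delta$ contained in $\mathcal D$, the objects*

$$
A=(D\psi)^{-1}\in L^\infty,\qquad \Delta_\psi\in\mathcal L(W,L^p),\qquad \mathbb P_\psi,\ \mathbb Q_\psi\in\mathcal L(L^p)
$$

*are norm-convergent power series in $\psi-\mathrm{id}$. They and their first derivatives in $\psi$ are bounded on this ball.*

*Proof.* For small $\delta$ we have $\|D\psi-I\|_\infty\le\frac12$, so $\psi\in\mathcal D$. The Neumann series for $A-I$ converges in the algebra $W^{1,p}$. Since $\nabla_\psi=A^T\nabla$ and $\Delta_\psi=\nabla_\psi\cdot\nabla_\psi$, this settles $A$ and $\Delta_\psi$.

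Given $f\in L^p$, write $\mathbb Q(f\circ\psi^{-1})=\nabla P$ and put $G=\nabla(P\circ\psi)\in L^p$. Then $\mathbb Q_\psi f=A^TG$ and $\mathbb QG=G$. Let $J=\det D\psi$. Changing variables in the weak form of $\operatorname{div}(f\circ\psi^{-1}-\nabla P)=0$ gives $\operatorname{div}\big(JA(f-A^TG)\big)=0$. Thus $\mathbb Q(JAf)=G+\mathbb Q\big((JAA^T-I)G\big)$, and

$$
\mathbb Q_\psi=A^T\big[I+\mathbb Q\,(JAA^T-I)\big]^{-1}\mathbb Q\,JA .
$$

The inverse is again a Neumann series, and $\mathbb P_\psi=I-\mathbb Q_\psi$. Shrinking $\delta$ gives the bounds. ∎

**Proposition 4.** *There is $c_1>0$, and for each $R>0$ a time $T(R)>0$, with the following property. Let $\|a_0\|_\infty\le c_1$ and $0<T\le T(R)$. For every $z$ in*

$$
\mathcal O_R=\{(\phi,u_0):\ \|\phi-\mathrm{id}\|_W<c_1,\ \|u_0\|_B<R\},
$$

*problem (9) has exactly one solution $u=U(z)$ with $\|u\|_{E_T}<2R$. The map $U:\mathcal O_R\to E_T$ is $C^\infty$.*

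*Proof.* Write (9) as $u_t-\Delta u=\mathcal N(\phi,u)$, $u(0)=u_0$, where

$$
\mathcal N(\phi,u)=(\Delta_\psi-\Delta)u+\mathbb P_\psi(a_0u_t)+\mathbb Q_\psi\big((Au)\cdot\nabla u\big).
$$

Let $T\le1$ and $\tau=T^{1-1/q}+T^{1/\sigma}$. By (4) and Hölder's inequality,

$$
\sup_{t\le T}\Big\|\int_0^th\Big\|_W+\|h\|_{K_T}\le C\tau\|h\|_{E_T}.\tag{10}
$$

So for $\|u\|_{E_T}<3R$ we have $\|\psi(t)-\mathrm{id}\|_W\le c_1+CR\tau$. This is less than $\delta/2$ if $c_1$ and $T$ are small. The series of Lemma 3 then converge uniformly in $t$. By (4) and (5), $\mathcal N$ is therefore a smooth map into $F_T$.

Differentiate $\mathcal N$ with respect to $u$ in a direction $h$ with $\|h\|_{E_T}=1$, and use (4), (5) and (10). The variation of $\psi$ contributes at most $C(R+R^2)\tau$. With $\psi$ fixed, the three terms contribute at most $C(c_1+R\tau)$, $Cc_1$ and $CR\tau$. Choosing first $c_1$ and then $T(R)$ small, we get

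$$
\|\partial_u\mathcal N\|_{\mathcal L(E_T,F_T)}\le Cc_1+C(R+R^2)\tau\le\tfrac12 .
$$

Map $u$ to the solution $w$ of $w_t-\Delta w=\mathcal N(\phi,u)$, $w(0)=u_0$. Since $\mathcal N(\phi,0)=0$, this is a $\frac12$-contraction from the closed ball of radius $2R$ in $E_T$ into the open ball. Its fixed point depends smoothly on $z$ by the implicit function theorem. ∎

In particular, (1) has a local solution whose lifespan is bounded below in terms of $\|v_0\|_B$.

It is unique. Given two solutions, take $R$ larger than the norms of their Lagrangian velocities. By Proposition 4 they agree for a short time. Since $\|a(t)\|_\infty=\|a_0\|_\infty$ and velocities are continuous in $B$, the argument can be restarted at the last time of agreement.

## 4. Global existence: proof of Theorem 2(a)

Take $c\le\min(c_1,1)$. Let $T^*$ be the maximal time of existence and let $T<T^*$. The continuity equation gives, for every $w\in E_T$,

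$$
\partial_t(\rho w)+\operatorname{div}(\rho w\otimes v)=\rho(w_t+v\cdot\nabla w).\tag{11}
$$

This is clear for smooth $w$, and follows in general by density and (5). Hence $w=v$ solves

$$
\partial_t\mathbb P(\rho w)+\mathbb P\operatorname{div}(\rho w\otimes v)=\Delta w,\qquad\operatorname{div}w=0.\tag{12}
$$

For any solution $w\in K_T$ of (12), the field $m=\mathbb P(\rho w)=w-\mathbb P(aw)$ satisfies

$$
m_t-\Delta m=\Delta\mathbb P(aw)-\mathbb P\operatorname{div}(\rho w\otimes v).
$$

Apply Duhamel's formula, using maximal regularity in $K_T$ for the first term and (6) for the second. Since $w=m+\mathbb P(aw)$, we obtain

$$
\|w\|_{K_T}\le\|e^{t\Delta}m(0)\|_{K_T}+C\big(c+\|v\|_{K_T}\big)\|w\|_{K_T}.\tag{13}
$$

The function $y(T)=\|v\|_{K_T}$ is finite and continuous, and $y(0)=0$. By (2) and (13), $y\le Cc+C(c+y)y$. If $c$ is small, continuity gives $y\le2Cc$ for all $T<T^*$.

Now the first form of (7), together with (4) and (5), gives

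$$
\|v\|_{E_T}\le\|v_0\|_B+C(c+y)\|v\|_{E_T}.
$$

For small $c$ this yields $\|v\|_{E_T}\le2\|v_0\|_B$. If $T^*$ were finite, $\|v(t)\|_B$ would be bounded on $[0,T^*)$ by (4). Proposition 4 would then continue the solution beyond $T^*$. Hence $T^*=\infty$. ∎

## 5. Conormal regularity: proof of Theorem 2(b)

**Step 1: $X$ generates relabellings.** Let $X$ be one of the $X_i$, and let $\theta_s\in\mathcal D$ be its flow. If $f$ and $Xf$ are locally integrable, then

$$
f\circ\theta_s-f=\int_0^s(Xf)\circ\theta_{s'}\,ds'.\tag{14}
$$

Indeed, for a test function $\zeta$, the function $\zeta_s=\zeta\circ\theta_{-s}\in C^1_c$ satisfies $\partial_s\zeta_s=-X\zeta_s$. So $\frac d{ds}\int f\zeta_s=\int(Xf)\zeta_s$. This gives (14), because $\theta_s$ preserves volume.

The operators $f\mapsto f\circ\theta_s$ are bounded on $W$, $B$ and $E_T$, locally uniformly in $s$. They are strongly continuous in $s$ on these spaces: use (14) for smooth compactly supported $f$, and then density.

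Let $Z=W\times B$, and let $X$ and $\theta_s$ act on both components of $z=(\phi,u_0)$. By (14), if $Xz\in Z$, then $s\mapsto z\circ\theta_s$ is $C^1$ in the norm of $Z$. Its derivative at $s=0$ is $Xz$.

**Step 2: the symmetry.** Let $z\in\mathcal O_R$ with $Xz\in Z$. By (8) and $a_0\circ\theta_s=a_0$, the function $U(z)\circ\theta_s$ solves (9) with data $z\circ\theta_s$. For small $s$, Step 1 gives $z\circ\theta_s\in\mathcal O_R$ and $\|U(z)\circ\theta_s\|_{E_T}<2R$. By uniqueness,

$$
U(z)\circ\theta_s=U(z\circ\theta_s).
$$

Differentiate at $s=0$, on the left as distributions and on the right in $E_T$. Writing $\mathrm d$ for the Fréchet derivative, we get

$$
X\,U(z)=\mathrm dU(z)\,Xz.\tag{15}
$$

**Step 3: all orders.** Let $h_1,\dots,h_n\in Z$ with $Xh_j\in Z$. In (15), replace $z$ by $z+\sum\lambda_jh_j$ and apply $\partial_{\lambda_1}\cdots\partial_{\lambda_n}$ at $\lambda=0$. These derivatives commute with the bounded operator $X:E_T\to F_T$. Therefore

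$$
X\big[\mathrm d^nU(z)(h_1,\dots,h_n)\big]=\mathrm d^{n+1}U(z)(Xz,h_1,\dots,h_n)+\sum_{j=1}^n\mathrm d^nU(z)(h_1,\dots,Xh_j,\dots,h_n).
$$

Take $z=(\mathrm{id},v_0)$ and $R>\|v_0\|_B$. Hypothesis (3) says that $X^\beta z\in Z$ for $1\le|\beta|\le k$. By induction on $|\alpha|$, for $1\le|\alpha|\le k$ the function $X^\alpha u$ is a finite sum of terms

$$
\mathrm d^nU(z)\big(X^{\beta_1}z,\dots,X^{\beta_n}z\big),\qquad|\beta_j|\ge1,\quad|\beta_1|+\dots+|\beta_n|=|\alpha|.
$$

Each term belongs to $E_T$. So $X^\alpha u\in E_T$, and

$$
X^\alpha\psi=X^\alpha\mathrm{id}+\int_0^tX^\alpha u\in C([0,T];W).
$$

This proves (b) for $T=T(R)$, a time that does not depend on the fields $X_i$.

**Step 4: all times.** Fix $T_1<\infty$ and take $R>\sup_{t\le T_1}\|v(t)\|_B$. Suppose (b) holds on $[0,t_0]$, where $t_0\le T_1$. Put

$$
\chi=\psi(t_0),\qquad \tilde X_i=(X_i\chi)\circ\chi^{-1}\in W .
$$

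The flow of $\tilde X_i$ is the flow of $X_i$ conjugated by $\chi$. It therefore preserves volume and $\rho(t_0)=\rho_0\circ\chi^{-1}$. A change of variables in the weak formulation gives $(\tilde X_if)\circ\chi=X_i(f\circ\chi)$. Hence, for $1\le|\alpha|\le k$,

$$
\tilde X^\alpha\mathrm{id}=(X^\alpha\chi)\circ\chi^{-1}\in W,\qquad \tilde X^\alpha v(t_0)=\big(X^\alpha u(t_0)\big)\circ\chi^{-1}\in B.
$$

So Steps 1–3 apply to $\rho(t_0)$, $v(t_0)$ and the fields $\tilde X_i$. The corresponding Lagrangian velocity is $u(t_0+\cdot)\circ\chi^{-1}$. Composing with $\chi$ extends (b) to $[0,t_0+T(R)]$. Finitely many steps reach $T_1$. ∎

The formula for $\tilde X^\alpha\mathrm{id}$ also gives the $L^\infty_{\rm loc}(W^{2,p})$ regularity of the conormal derivatives of the transported fields, stated in [LL, Proposition 1.3].

## 6. Proof of Theorem 1

**The smallness condition.** Let $\dot\Delta_j$ be the Littlewood–Paley blocks, and put $b_j=2^{j(3/p_1-1)}\|\dot\Delta_jv_0\|_{p_1}$. Use $|\rho_0|\le2$, Bernstein's inequality, and the $L^p\to L^p$ and $L^{p_1}\to L^p$ bounds for $e^{t\Delta}$. With $C$ now depending also on $p_1$, they give

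$$
t^{1/\sigma}\|e^{t\Delta}(\rho_0\dot\Delta_jv_0)\|_p\le C\,b_j\min\big\{(2^j\sqrt t)^{1-3/p},\,(2^j\sqrt t)^{1-3/p_1}\big\}.
$$

The two exponents have opposite signs. So for $\sqrt t\approx2^{-n}$, the sum over $j$ is bounded by the $n$-th term of the convolution of $b$ with a fixed $\ell^1$ sequence. Taking the norm in $L^\sigma(dt/t)$ and using $r\le\sigma$, we find

$$
\|e^{t\Delta}(\rho_0v_0)\|_{K_\infty}\le C\|b\|_{\ell^\sigma}\le C\|b\|_{\ell^r}\le Cc_0 .
$$

Thus (2) holds if $c_0$ is small.

**The conormal hypotheses.** Since $2-2/q<1-\varepsilon$, we have $W^{1-\varepsilon,p}\subset B$. The algebra property gives $X^\alpha\mathrm{id}\in W^{k+2-|\alpha|,p}\subset W$ for $1\le|\alpha|\le k$. Each $X_i$ is $C^1$ and tangent to the compact surface $\Sigma=\partial\Omega_0$. Its flow therefore preserves $\Sigma$, $\Omega_0$ and $\rho_0$.

Theorem 2 now gives the unique global solution, with $\rho(t)=\rho_0\circ\psi(t)^{-1}$. Fix $t$ and write $\psi=\psi(t)$. This is a diffeomorphism of $\mathbb R^3$, so $\Omega(t)$ is a bounded domain homeomorphic to $\Omega_0$. Moreover,

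$$
X^\alpha\psi\in W^{2,p}_{\rm loc}\qquad(0\le|\alpha|\le k).\tag{16}
$$

**The boundary.** For $j\ge1$, let $\mathcal T^j$ be the space of germs at $0\in\mathbb R^2$ of restrictions of $W^{j,p}(\mathbb R^3)$ functions to the plane $y_3=0$. It is an algebra, and it contains $1/h$ if $h\in\mathcal T^j$ and $h(0)\ne0$. By the trace theorem, it consists of the germs of $W^{j-1/p,p}(\mathbb R^2)$ functions. Hence $h,\partial_1h,\partial_2h\in\mathcal T^j$ implies $h\in\mathcal T^{j+1}$.

Near a given point of $\Sigma$, complete a defining function to a coordinate system. Its inverse is a local $W^{k+2,p}$ diffeomorphism $\Theta$ that takes the plane to $\Sigma$, and $0$ to the given point. Let $\gamma$ be the restriction of $\Theta$ to the plane.

The fields $(D\Theta)^{-1}(X_i\circ\Theta)$ are of class $W^{k+1,p}$ and tangent to the plane. They restrict to planar fields $Y_i$ with coefficients in $\mathcal T^{k+1}$. Two of the $Y_i$ are independent at $0$. By Cramer's rule, $\partial_1$ and $\partial_2$ are combinations of these two with coefficients in $\mathcal T^{k+1}$. Consequently,

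$$
h,\,Y_1h,\dots,Y_Nh\in\mathcal T^j\quad\Longrightarrow\quad h\in\mathcal T^{j+1}\qquad(2\le j\le k+1).\tag{17}
$$

Let $f=\psi\circ\gamma$, a regular local parametrization of $\partial\Omega(t)$. The functions in (16) are $C^1$, so the classical chain rule gives

$$
Y^\alpha f=(X^\alpha\psi)\circ\gamma\in\mathcal T^2\qquad(|\alpha|\le k).
$$

By (17) and induction on $j$, we have $Y^\alpha f\in\mathcal T^j$ for $|\alpha|\le k+2-j$. In particular $f\in\mathcal T^{k+2}$.

So $f$ is the restriction of a map $\Phi\in W^{k+2,p}(\mathbb R^3)$. Since $Df(0)$ has rank two, we can make $D\Phi(0)$ invertible by adding $y_3e$ near $0$, for a suitable constant vector $e$. The third component $g$ of the local inverse $\Phi^{-1}$ is of class $W^{k+2,p}$ and has nonzero gradient. Near $f(0)$ it vanishes exactly on $\partial\Omega(t)$.

Like $\Omega_0$, the domain $\Omega(t)$ lies locally on one side of its boundary. After a possible change of sign, it therefore equals $\{g<0\}$ near $f(0)$. This proves Theorem 1. ∎

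## Appendix A. Uniqueness among weak solutions

The solution of Theorem 2 is unique in a much larger class, which contains the solution considered in [LL]. Let $v\in K_T$ and $\|1-\rho\|_\infty\le c$. Suppose that the continuity equation, and (12) with $w=v$, hold as distributions with data $\rho_0$ and $\mathbb P(\rho_0v_0)$. We show that $v\in E_T$, so that the uniqueness of Section 3 applies.

Split $[0,T]$ into finitely many intervals on which the $L^\sigma L^p$ norm of $v$ is at most $c$. By (4), (5) and a Neumann series on each interval in turn, the linear problem

$$
w_t-\Delta w=\mathbb P(aw_t-\rho\,v\cdot\nabla w),\qquad w(0)=v_0,
$$

has a solution $w\in E_T$. As in Section 3, $w$ is divergence-free. By (11) it solves (12). So $v-w\in K_T$ solves (12) with zero data. Applying (13) on each interval in turn gives $v=w$.

## Appendix B. The trace loss in surface charts is real

Suppose that "of class $W^{k+2,p}$" were taken to mean that the boundary has regular charts of class $W^{k+2,p}$ in two variables. For $k=1$, such a boundary is $C^{2,1-2/p}$. The following example shows that this property need not persist under the hypotheses of [LL], with admissibility understood on $\partial\Omega_0$.

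**Proposition 5.** *Let $k=1$, $\eta=0$ and $1-1/p<\varepsilon<1$. There are a smooth bounded convex domain $\Omega_0$ and a compactly supported divergence-free $v_0\in W^{2-\varepsilon,p}$, arbitrarily small in $\dot B^{-1+3/p_1}_{p_1,1}$, such that $\partial\Omega(t)$ is not $C^{2,1-2/p}$ for any small $t>0$.*

As tangent fields one may take $\nabla g_0\times e_i$, where $g_0$ is a smooth defining function of $\Omega_0$ that is constant near infinity.

*Proof.* **The data.** Choose $\lambda$ with $2-\varepsilon-3/p<\lambda<1-2/p$, so that $0<\lambda<1$. Let $\omega$ be a radial cutoff equal to $1$ near $0$, and let $\mu>0$ be small. Put

$$
\Lambda(x)=\mu|x|^{\lambda-3}\,x\times(x_1^3,x_2^3,x_3^3),\qquad V=\operatorname{curl}\Lambda,\qquad v_0=\operatorname{curl}(\omega\Lambda).
$$

The field $V$ is homogeneous of degree $\lambda$. It is nonzero, because a nonzero $C^1$ field with $x\cdot\Lambda=0$ cannot be a gradient.

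Up to a $C_c^\infty$ field, $v_0=\sum_{j\ge0}2^{-j\lambda}V_1(2^jx)$ with $V_1\in C_c^\infty$. The $j$-th term is $O(2^{j(2-\varepsilon-3/p-\lambda)})$ in $W^{2-\varepsilon,p}$ and $O(2^{-j(1+\lambda)})$ in the Besov space. So $v_0$ lies in both spaces, with norms proportional to $\mu$.

**The velocity near the origin.** For a short time, $v$ is the bounded mild solution of the Navier–Stokes equations. It satisfies $\|D^jv(t)\|_\infty\le Ct^{-j/2}$ for $j\le3$ [KNSS, §4]. Splitting the Duhamel integral at $t/2$ gives $\|D^j(v-e^{t\Delta}v_0)\|_\infty\le Ct^{(1-j)/2}$.

All derivatives of $v_0-V$ of positive order are bounded. So $w=v-e^{t\Delta}V$ satisfies $\|Dw\|_\infty\le C$ and $\|D^3w\|_\infty\le C/t$.

The fields $V$ and $v_0$ commute with all signed permutations of the coordinates. So do $e^{t\Delta}V$ and, by uniqueness, $v(t)$. A smooth divergence-free field with this symmetry vanishes at $0$ together with its first two derivatives. Indeed, it is odd, and its Jacobian at $0$ is a trace-free scalar matrix. Since $V$ is $\lambda$-Hölder, Taylor's formula gives

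$$
|e^{t\Delta}V(x)|\le C\min\{|x|^\lambda,\ |x|^3t^{(\lambda-3)/2}\},\qquad |w(t,x)|\le C\min\{|x|,\ |x|^3/t\}.\tag{18}
$$

**The flow.** The flow is Lipschitz and fixes $0$. Integrating (18) along trajectories gives $\psi(t,y)-y=O(|y|^{2+\lambda})$, uniformly for small $t$. By dominated convergence,

$$
\int_0^t\sup_{|x|\le C|y|}|Dv(t',x)|\,dt'\to0\qquad\text{as }y\to0.
$$

So replacing $v(t',\psi(t',y))$ by $v(t',y)$ in the integral equation for $\psi$ costs $o(|y|^{2+\lambda})$. Using (18) again, we find for each small $t>0$ that

$$
\psi(t,y)=y+H(y)+o(|y|^{2+\lambda}),\qquad H=\int_0^\infty e^{t'\Delta}V\,dt' .
$$

The field $H$ is divergence-free and homogeneous of degree $2+\lambda$, and $-\Delta H=V\ne0$. It is not of the form $h(y)y$, since its divergence would then be $(4+\lambda)h$. Hence there are vectors $y$ and $n\perp y$ with $n\cdot H(y)\neq0$.

**The domain.** Choose $\Omega_0$ so that its boundary coincides with the plane $n^\perp$ near $0$. Suppose that $\partial\Omega(t)$ has a defining function $g\in C^{2,1-2/p}$ near $0$. Since $D\psi(t,0)=I$, the vector $\nabla g(0)$ is a nonzero multiple of $n$. Because $\lambda<1-2/p$, as $s\downarrow0$ we get

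$$
0=g(\psi(t,sy))=P(s)+s^{2+\lambda}\,\nabla g(0)\cdot H(y)+o(s^{2+\lambda}),
$$

where $P$ is a polynomial of degree at most two. This forces $n\cdot H(y)=0$, a contradiction. ∎
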